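\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fp}{\mathfrak{p}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title{On the number of self-dual representations\\ of dyadic Weil groups}
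\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the number of irreducible self-dual representations of the Weil group of a local field of residual characteristic $2$, for every dimension and every Swan conductor. If the field has characteristic $2$, we also count the orthogonal and the symplectic ones separately. Over a $2$-adic field we do this for all but finitely many conductors in each dimension. The total number comes from an average over the prime elements of a division algebra. The parity is computed by the local Fourier transform and by a formula of Frobenius and Schur.
\end{abstract}

\section{Introduction}
Let $F$ be a non-archimedean local field with residue field $\F_q$ of characteristic $p$, and $W_F$ its Weil group. Up to unramified twist, $W_F$ has finitely many irreducible representations of given dimension $n$ and given Swan conductor. They are hard to describe when $p$ divides $n$, but their number is known. Koch \cite{Koch} counted the corresponding representations of a division algebra, and Henniart \cite{Hen88} proved that the two numbers agree. The basic case is that of \emph{totally wild} representations, by which we mean those that remain irreducible on the wild inertia group.

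\begin{thm}[\cite{Koch}, \cite{Hen88}]
Let $n>1$ be a power of $p$. Up to unramified twist, $W_F$ has $(q-1)(q^s-q^{\lfloor s/p\rfloor})$ totally wild representations of dimension $n$ and Swan conductor at most $s$.
\end{thm}

This article concerns the same problem for self-dual representations. An irreducible self-dual representation is orthogonal or symplectic, and the discrete $L$-parameters of symplectic and orthogonal groups are built from these \cite{Arthur}. For odd $p$, no totally wild representation of dimension $>1$ is self-dual, and the self-dual representations can be studied by the theory of types; see \cite{Adler} and \cite{BHS}. For $p=2$ much less is known. Odd dimensions were treated by Prasad \cite{Prasad} and by Bushnell and Henniart \cite{BH}. Swan conductor $1$ has been studied in connection with simple supercuspidal representations \cite{HO}. Over a $p$-adic field, both parities occur infinitely often in each even dimension \cite[Appendix B]{CZ}. However, we know of no count in the dyadic case when $4\mid n$ and the conductor is arbitrary.

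Our purpose is to give this count. From now on $p=2$, and $e\in\Z_{>0}\cup\{\infty\}$ is the normalized valuation of $2$ in $F$. We state the totally wild case here. The formulas for all irreducible representations are in Theorem \ref{thm:Weil}.

\begin{thm}[Theorems \ref{thm:count} and \ref{thm:Weil}]\label{thm:A}
Let $n=2^a\ge 2$ and $s\ge 1$. The number of self-dual totally wild representations of $W_F$ of dimension $n$ and Swan conductor $s$ is
\[
\begin{cases}
2(q-1)q^{(s-1)/2}&\text{if $s$ is odd and $s<2en$,}\\
4(q-1)q^{(s-1)/2}&\text{if $s$ is odd and $s>2en$,}\\
\min\{s,2en\}\,(q-1)^2q^{s/2-1}&\text{if $s$ is even.}
\end{cases}
\]
\end{thm}

\begin{thm}[Theorems \ref{thm:parity}, \ref{thm:large} and \ref{thm:Weil}]\label{thm:B}
Among the representations in Theorem \ref{thm:A}, let $N^+$ be the number of orthogonal ones and $N^-$ the number of symplectic ones. Write $s=2^b(2j+1)$.
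\begin{enumerate}
\item Assume $s<2en$, which is no restriction in characteristic $2$. If $b=0$, then $N^+=0$. Otherwise
\[
N^+-N^-=\begin{cases}
2^b(q-1)\bigl((q+1)q^{2j}-2q^j\bigr)&\text{if $0<b<a$,}\\
-2^b(q-1)\bigl((q+1)q^{2j}-2q^j\bigr)&\text{if $b=a$,}\\
0&\text{if $b>a$.}
\end{cases}
\]
\item If $F$ has characteristic $0$, then $N^+=N^-$ for all $s$ that are sufficiently large in terms of $F$ and $n$.
\end{enumerate}
\end{thm}

Thus the total number is determined for every dyadic field, and the numbers of each parity are determined in characteristic $2$. For a $2$-adic field and a fixed $n$, there remain finitely many $s\ge 2en$ for which we obtain $N^++N^-$ but not $N^+-N^-$.

The proofs do not construct any representation. For Theorem \ref{thm:A} we pass to a division algebra in characteristic $0$. There we count the truncated units that are inverted under conjugation by a prime element $x$. This number depends only on the odd part of the Eisenstein polynomial of $x$, so it can be averaged. For Theorem \ref{thm:B} (i) we work in characteristic $2$ and combine Laumon's local Fourier transform with tame induction and twisting. This recursion is modelled on \cite{Hen88}; the additional point is that in characteristic $2$ the transform reverses the parity. Deligne's theory of close local fields \cite{Del} carries each result to the other characteristic. Together with the Katz--Gabber extension, it was also used by Mieda \cite{Mieda} to study exterior squares in Swan conductor $1$.

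The article is arranged as follows. In Section \ref{sec:count} we count self-dual representations of the inertia group. Sections \ref{sec:Fourier} and \ref{sec:large} treat their parity. In Section \ref{sec:Weil} we deduce the formulas for the Weil group.

\medbreak
\noindent{\bfseries Notation}\quad
Representations are smooth and complex unless we say otherwise, and they are counted up to isomorphism. For irreducible $V$ we put $\sgn V=1,-1,0$ according as $V$ is orthogonal, symplectic, or not self-dual. We write $I\supset P$ for the inertia and wild inertia groups of $F$, and $\Gamma_F^r$ for the ramification groups in the upper numbering. We fix a Frobenius element $\phi\in W_F$ and a uniformizer $\varpi$ of $F$. The depth of an irreducible representation of $W_F$, $I$ or $P$ is its unique break $\Sw V/\dim V$. Finally, $F_d$ is the unramified extension of $F$ of degree $d$, and $\mu$ is the M\"obius function.

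\section{Self-dual representations of the inertia group}\label{sec:count}
Let $n\ge1$ and $s\ge 0$ be integers. Among the irreducible representations $V$ of $I$ of depth at most $s/n$, we consider two families:
\begin{align*}
T_F(n,s)&=\#\{V\mid V^\phi\cong V\cong V^\vee,\ \text{$n/\dim V$ is an odd integer}\},\\
K_F(n,s)&=\#\{V\mid V^\phi\cong V^\vee,\ \text{$\dim V$ divides $n$}\}.
\end{align*}
For $l\ge 1$ we put
\[
\rho(l)=\begin{cases}q^{\lfloor l/2\rfloor}&\text{if $l\le 2en$,}\\ 2q^{en}&\text{if $l>2en$.}\end{cases}
\]
If $E/F$ is totally ramified of degree $n$, then $\rho(l)$ is the number of square roots of $1$ in $\cO_E/\fp_E^l$. Indeed, these are the elements congruent to $1$ modulo $\fp_E^{\lceil l/2\rceil}$ in the first case, and to $\pm1$ modulo $\fp_E^{l-en}$ in the second. This section is devoted to the next theorem.

\begin{thm}\label{thm:count}
We have $K_F(n,s)=(q+1)q^s$ and
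\[
T_F(n,s)=\begin{cases}
\rho(s+1)&\text{if $n$ is odd,}\\[2pt]
(q-1)\displaystyle\sum_{0\le i<s/2}q^i\rho(s-2i)&\text{if $n$ is even.}
\end{cases}
\]
\end{thm}

Deligne \cite[\S\S 3.5--3.6]{Del} proved that if $\cO_F/\fp_F^l\cong\cO_{F'}/\fp_{F'}^l$, then there is an isomorphism
\begin{equation}\label{eq:Deligne}
W_F/\Gamma_F^l\cong W_{F'}/\Gamma_{F'}^l
\end{equation}
respecting Frobenius elements and ramification groups. Hence the theorem for $\F_q((t))$ follows from the theorem for a $2$-adic field with $e>s$. In the rest of this section, $F$ has characteristic $0$.

We begin with two lemmas from group theory.

\begin{lem}\label{lem:Clifford}
Let $G$ be a group with a profinite open normal subgroup $H$, such that $G/H\cong\Z$ is generated by $\phi$. Let $V$ be an irreducible representation of $H$ whose $G$-orbit has finite size $f$.
\begin{enumerate}
\item The irreducible representations of $G$ containing $V$ form one class under twisting by characters of $G/H$, with stabilizers of order $f$.
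\item If $V^\vee$ lies in the orbit of $V$, exactly two of them are self-dual. Otherwise none is.
\item These two both have sign $\sgn V$ if $V^\vee\cong V$, and have opposite signs if $V^\vee\not\cong V$.
\end{enumerate}
\end{lem}

\begin{proof}
The representations in question correspond bijectively, by induction, to the extensions of $V$ to $H\phi^{f\Z}$. An extension is given by the operator $A$ by which $\phi^f$ acts, and the possible $A$ form a $\C^\times$-torsor. This gives (i). If $V^\vee$ lies in the orbit, duality acts on this torsor and inverts scalars. So it has two fixed points $\pm A$, which gives (ii).

Let $B$ be a non-zero invariant bilinear form on one of the two induced representations, and $\epsilon$ its sign. Note that $V$ occurs there with multiplicity one. If $V^\vee\cong V$, then $B$ is non-degenerate on $V$, so $\epsilon=\sgn V$. Otherwise $f=2h$, and $B$ pairs $V$ with $\phi^hV$. The form $b(v,v')=B(v,\phi^hv')$ on $V$ satisfies $b(gv,\phi^{-h}g\phi^hv')=b(v,v')$ for $g\in H$, which determines it up to a scalar. We also have $b(v,v')=\epsilon\, b(Av',v)$. Therefore $\epsilon$ changes when $A$ is replaced by $-A$.
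\end{proof}

\begin{lem}\label{lem:Brauer}
Let $\theta$ be an automorphism of a finite group $H$. The number of irreducible representations $\chi$ of $H$ with $\chi\circ\theta\cong\chi^\vee$ is the average over $h\in H$ of $\#\{g\in H\mid h\theta(g)h^{-1}=g^{-1}\}$.
\end{lem}

\begin{proof}
The map $g\mapsto\theta(g)^{-1}$ acts on class functions. It permutes both the irreducible characters and the characteristic functions of conjugacy classes. Taking its trace, we see that the first number equals the number of stable classes. Each stable class contributes $1$ to the average.
\end{proof}

Let $D$ be a central division algebra of index $n$ over $F$. We write $v$ for its normalized valuation, $\cO\supset\fP$ for its maximal order and maximal ideal, and $U^j=1+\fP^j$. The residue field is $\F_{q^n}$. Conjugation by a prime element $\Pi$ induces a generator of $\Gal(\F_{q^n}/\F_q)$. We use the following form of the local Langlands and Jacquet--Langlands correspondences.

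\begin{thm}[\cite{HT}, \cite{Hen00}, \cite{DKV}, \cite{Rog}]\label{thm:LLC}
There is a bijection $\pi\mapsto\sigma_\pi$ from the irreducible representations of $D^\times$ to the irreducible $n$-dimensional representations of $W_F\times\SL_2(\C)$, algebraic on $\SL_2(\C)$. It is compatible with twists by characters, contragredients and isomorphisms of pairs $(F,D)$. Moreover:
\begin{enumerate}
\item $\pi$ is trivial on $U^{s+1}$ if and only if $\sigma_\pi$ has depth at most $s/n$ \cite[Theorem 2.9]{ABPS};
\item $\sgn\pi=(-1)^{n-1}\sgn\sigma_\pi$ \cite{PR}.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:K}
We have $K_F(n,s)=(q+1)q^s$.
\end{prop}

\begin{proof}
Embed $F_2$ in a central division $F$-algebra of index $2n$, and let $D'$ be its centralizer. It has index $n$ over $F_2$. Choose a prime element $\Pi$ of the large algebra that normalizes $F_2$. It acts non-trivially on $F_2$, and $\Pi^2$ is a prime element of $D'$. Put $R'=\cO_{D'}/\fP_{D'}^{s+1}$.

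An irreducible representation $\chi$ of $R'^\times$ with $\chi^\Pi\cong\chi^\vee$ is fixed by $\Pi^2$, so it extends to $D'^\times$. In the same way, a representation counted by $K_F(n,s)$ extends to $W_{F_2}$. By Lemma \ref{lem:Clifford} (i) and Theorem \ref{thm:LLC} for $(F_2,D')$, the number of such $\chi$ is $K_F(n,s)$.

Let $x\in\cO_{D'}^\times\Pi$. Then $x^2$ is a prime element of $D'$. Comparing graded pieces, we see that the subring of $R'$ fixed under conjugation by $x^2$ is $\cO_L/\fp_L^{s+1}$, where $L=F_2[x^2]$. Every $g\in R'^\times$ with $xgx^{-1}=g^{-1}$ lies in this subring. Conjugation by $x$ is an involution of $L$ that is non-trivial on the residue field $\F_{q^2}$. So these $g$ are the elements of norm $1$ for an unramified quadratic extension, and there are $(q+1)q^s$ of them. Lemma \ref{lem:Brauer} gives the result.
\end{proof}

We return to $D$ and put $R=\cO/\fP^{s+1}$. For a prime element $x$ of $D$, let
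\[
z(x)=\#\{g\in R^\times\mid xgx^{-1}=g^{-1}\}.
\]
Let $M$ be the average of $z(x)$ over $\cO^\times\Pi$ with respect to Haar measure.

\begin{lem}\label{lem:M}
If $n$ is odd, $M=T_F(n,s)$. If $n$ is even, $M=T_F(n,s)+(q+1)q^{\lfloor s/2\rfloor}$.
\end{lem}

\begin{proof}
For an irreducible representation $V$ of $I$, let $f(V)$ be the size of its $\phi$-orbit. Theorem \ref{thm:LLC} and Lemma \ref{lem:Clifford} (i) give a bijection between
\begin{itemize}
\item the $\Pi$-orbits of irreducible representations $\chi$ of $R^\times$, and
\item the $\phi$-orbits of $V$ of depth at most $s/n$ such that $f(V)\dim V$ divides $n$.
\end{itemize}
It preserves the sizes of orbits and commutes with duality. By Lemma \ref{lem:Clifford} (iii) and Theorem \ref{thm:LLC} (ii), the members of an orbit are self-dual on one side if and only if they are so on the other.

The condition $\chi^\Pi\cong\chi^\vee$ means that the orbit of $\chi$ is stable under duality, and has either one member or two members that are not self-dual. By Lemma \ref{lem:Brauer}, $M$ is therefore the number of $V$ as above with $V^\phi\cong V^\vee$. Such $V$ have $f(V)\le 2$. If $n/\dim V$ is odd, then $f(V)=1$, and we obtain $T_F(n,s)$ representations. If $n/\dim V$ is even, the divisibility condition is automatic. Since $\Sw V$ is an integer, we obtain $K_F(n/2,\lfloor s/2\rfloor)$ representations in this case.
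\end{proof}

Suppose that $n$ is even. The minimal polynomial $f(X)=X^n+\sum_{i<n}a_iX^i$ of a prime element $x$ is an Eisenstein polynomial. We write $f(X)=f_0(X^2)+Xf_1(X^2)$ and put
\[
w(x)=v\bigl(xf_1(x^2)\bigr)-n=\min_{i\text{ odd}}v(a_ix^i)-n\in\{1,3,5,\dots,\infty\}.
\]

\begin{lem}\label{lem:w}
The prime elements with $w(x)\ge 2i+1$ have proportion $q^{-i}$. If $w(x)<\infty$, there is $x_0\in xU^{w(x)}$ with $w(x_0)=\infty$.
\end{lem}

\begin{proof}
Let $j\ge1$ and $x'=x(1+cx^j)$ with $c\in\cO$. Write $\Tr$ for the trace from $\F_{q^n}$ to $\F_q$. For every Eisenstein polynomial $h$ of degree $n$, expanding the powers of $x'$ gives
\[
h(x')\equiv h(x)+\Tr(\bar c)\,x^{n+j}\pmod{\fP^{n+j+1}}.
\]
Only the term $X^n$ contributes to the difference. Take for $h$ the minimal polynomial $X^n+\sum a_i'X^i$ of $x'$. Then
\[
\sum_{i<n}(a_i'-a_i)x^i\equiv-\Tr(\bar c)\,x^{n+j}\pmod{\fP^{n+j+1}}.
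\]
The non-zero summands have distinct valuations modulo $n$. Hence those with $i\not\equiv j\pmod n$ lie in $\fP^{n+j+1}$, and the remaining one is congruent to the right-hand side.

Now let $j$ be odd and $w(x)\ge j$. It follows that $w\ge j$ on $xU^j$, and that $w(x')\ge j+2$ for exactly one value of $\Tr(\bar c)\in\F_q$. The trace is surjective, so this happens on a proportion $1/q$ of $xU^j$. This proves the first assertion. The second follows by successive approximation.
\end{proof}

For arbitrary $n$, fix a prime element $x$ and put $E=F[x]$. Let $\theta$ be conjugation by $x$ on $R$, and $C$ the subring of $R$ fixed by $\theta^2$. For $0\le j\le s$, identify $\fP^j/\fP^{j+1}$ with $\F_{q^n}$ by $cx^j\mapsto\bar c$, and let $C_j$ be the image of $C\cap\fP^jR$. It is an $\F_q$-subspace fixed pointwise by $\theta^2$, and it contains $\F_q$ because $C$ contains the image of $\cO_E$. Thus $C_j=\F_q$ if $n$ is odd, and $C_j$ is $\F_q$ or $\F_{q^2}$ if $n$ is even.

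\begin{lem}\label{lem:C}
Let $n$ be even. Then $C_j=\F_{q^2}$ if and only if $j+w(x)>s$.
\end{lem}

\begin{proof}
Take $x_0$ as in Lemma \ref{lem:w}, or $x_0=x$ if $w(x)=\infty$. The field $F[x_0^2]$ is totally ramified of degree $n/2$. Its centralizer in $D$ is a quaternion algebra over it, and so contains a unit $\zeta$ with residue outside $\F_q$. We have $x^2\zeta x^{-2}\equiv\zeta$ modulo $\fP^{w(x)}$. If $j+w(x)>s$, then $\zeta x^j\in C$, and hence $C_j=\F_{q^2}$.

Conversely, let $u\in\fP^j$ represent an element of $C$ whose image in $C_j$ is not in $\F_q$. Write $[u,y]=uy-yu$. Then $v([u,x])=j+1$, and $[u,x^{2k}]\in\fP^{s+1+2k}$ for all $k\ge0$. Every term of $f(x)$ has valuation at least $n$. So in the identity
\[
0=[u,f_0(x^2)]+x[u,f_1(x^2)]+[u,x]f_1(x^2)
\]
the first two terms lie in $\fP^{s+1+n}$. The last has valuation $j+n+w(x)$. Therefore $j+w(x)>s$.
\end{proof}

\begin{prop}\label{prop:z}
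If $n$ is odd, $z(x)=\rho(s+1)$. If $n$ is even,
\[
z(x)=\begin{cases}q^{w(x)}\rho(s+1-w(x))&\text{if $w(x)\le s$,}\\ (q+1)q^s&\text{if $w(x)>s$.}\end{cases}
\]
\end{prop}

\begin{proof}
An element inverted by $\theta$ lies in $C$. For odd $n$ we have $C=\cO_E/\fp_E^{s+1}$, on which $\theta$ is trivial, and the assertion follows.

Let $n$ be even. For $1\le j\le s+1$, let $Z_j$ be the set of solutions of $\theta(g)g=1$ in $C/(C\cap\fP^jR)$, so that $z(x)=\#Z_{s+1}$. If $w(x)\le s$, put $l=s+1-w(x)$. By Lemma \ref{lem:C} the image of $C$ in $\cO/\fP^l$ is $\cO_E/\fp_E^l$, so $\#Z_l=\rho(l)$. If $w(x)>s$, put $l=1$. Then $C_0=\F_{q^2}$ and $\#Z_l=q+1$. In both cases it remains to show that the fibres of $Z_{j+1}\to Z_j$ have $q$ elements for $l\le j\le s$.

Let $g\in C$ satisfy $\theta(g)g=1+y$ with $y\in\fP^jR$. Put $\theta'(u)=g^{-1}\theta(u)g$. For $u\in C\cap\fP^jR$, replacing $g$ by $g(1+u)$ changes $y$ to $y+u+\theta'(u)$ modulo $\fP^{j+1}$. On $C$, the automorphism $\theta'^2$ is conjugation by $(1+y)^{-1}$. Thus $\theta'$ induces an involution of $C_j=\F_{q^2}$, which is semilinear with respect to $\F_{q^2}/\F_q$. By Hilbert's Theorem 90, $1+\theta'$ maps $C_j$ onto the fixed line of $\theta'$, with kernel of order $q$. Finally,
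\[
\theta'(1+y)=g^{-1}\theta^2(g)\theta(g)g=1+y,
\]
so the class of $y$ lies on that line. Hence there are exactly $q$ lifts.
\end{proof}

For even $n$, Lemma \ref{lem:w} and Proposition \ref{prop:z} give
\[
M=q^{-\lceil s/2\rceil}(q+1)q^s+\sum_{0\le i<s/2}(q^{-i}-q^{-i-1})\,q^{2i+1}\rho(s-2i).
\]
For odd $n$ we have $M=\rho(s+1)$. Together with Proposition \ref{prop:K} and Lemma \ref{lem:M}, this proves Theorem \ref{thm:count}.

\section{Parity and the local Fourier transform}\label{sec:Fourier}
Let $F$ be of any characteristic again. We write $\Delta_F(n,s)$ for the sum of $\sgn V$ over the representations counted by $T_F(n,s)$. Let $\delta_F(n,s)$ be the part of this sum where the depth is exactly $s/n$. Let $\delta'_F(n,s)$ be the part where moreover $\dim V=n$, so that $\Sw V=s$. The group $I/P$ is procyclic of odd order. Hence $\delta_F(n,0)$ is $1$ for odd $n$ and $0$ for even $n$.

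For $s=2^b(2j+1)$ we put
\[
\kappa(s)=\begin{cases}(q-1)q^j&\text{if $b=0$,}\\ -2^{b-1}(q-1)\bigl((q+1)q^{2j}-2q^j\bigr)&\text{if $b\ge1$.}\end{cases}
\]

\begin{thm}\label{thm:parity}
Let $n=2^am$ with $m$ odd, and $s=2^b(2j+1)<2en$. Then
\[
\delta_F(n,s)=\begin{cases}-\kappa(s)&\text{if $b<a$,}\\ \kappa(s)&\text{if $b=a$,}\\ 0&\text{if $b>a$.}\end{cases}
\]
\end{thm}

\begin{lem}\label{lem:reduction}
It suffices to prove Theorem \ref{thm:parity} for $F=\F_q((t))$.
\end{lem}

\begin{proof}
Let $e<\infty$ and $F'=F(\sqrt{\varpi})$. This quadratic extension has break $2e$. Hence $W_F=W_{F'}\Gamma_F^{2e}$, and $W_{F'}\cap\Gamma_F^r=\Gamma_{F'}^r$ for $0\le r\le 2e$. So $W_F/\Gamma_F^{2e}\cong W_{F'}/\Gamma_{F'}^{2e}$ as filtered groups. Since $\cO_{F'}/\fp_{F'}^{2e}\cong\F_q[t]/(t^{2e})$, we can apply \eqref{eq:Deligne} with $l=2e$. All representations in the theorem have depth less than $2e$.
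\end{proof}

For the rest of this section let $F=\F_q((t))$, and drop the subscript $F$. We identify $\C$ with $\overline{\Q}_\ell$ for an odd prime $\ell$. For a function $h$, let $\mathcal{L}(h)$ be the rank one sheaf, or the character, attached to the covering $Y^2+Y=h$. Its square is trivial.

\begin{lem}\label{lem:P}
Restriction gives a bijection from the self-dual irreducible representations of $I$ to the $I$-orbits of self-dual irreducible representations of $P$. It preserves signs. Every self-dual irreducible continuous $\ell$-adic representation of $I$ is smooth.
\end{lem}

\begin{proof}
Let $V$ be an irreducible $\ell$-adic representation of $I$, and $\alpha$ an irreducible constituent of $V|_P$. As $I/P$ is procyclic, $V$ is induced from an extension $\widetilde\alpha$ of $\alpha$ to its stabilizer, and $V|_P$ is multiplicity free. The orbit of $\alpha$ has odd size. So if $V$ is self-dual, duality fixes one member of the orbit, and hence all. It follows that $V$ is self-dual if and only if $\widetilde\alpha$ is, and then $\sgn V=\sgn\alpha$.

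Since $\dim\alpha$ is a power of $2$, there is a unique extension of $\alpha$ whose determinant has $2$-power order. It is smooth, and it is self-dual if $\alpha$ is. Any other self-dual extension differs from it by a tame character with trivial square, so is equal to it.
\end{proof}

\begin{lem}\label{lem:tame}
Let $m$ be odd and $s\ge1$. Then $\delta(2^am,s)=\delta(2^a,s)$. If $m$ is prime to $s$, this number also equals $\delta'(2^am,s)$.
\end{lem}

\begin{proof}
Let $I_m$ be the subgroup of index $m$ in $I$ containing $P$. Let $Y$ be the set of self-dual irreducible representations of $P$ of dimension $2^a$ and depth $s/(2^am)$ that are fixed by $I_m$. By Lemma \ref{lem:P}, $\delta(2^am,s)$ is the signed number of $\phi$-stable $I$-orbits in $Y$. The orbit counting formula gives
\[
\delta(2^am,s)=\frac1m\sum_{\gamma\in\phi I/I_m}\ \sum_{\alpha\in Y,\ \alpha^\gamma\cong\alpha}\sgn\alpha.
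\]
The group generated by $\gamma$ and $I_m$ is the Weil group of a totally ramified extension $L/F$ of degree $m$. Passing to $L$ multiplies depths by $m$, so the inner sum is $\delta_L(2^a,s)$. The local fields $L$ and $F$ are isomorphic, which proves the first assertion.

If $V$ contributes to $\delta(2^am,s)$ and has dimension $2^am'$, then $\Sw V=sm'/m$ is an integer. If $m$ is prime to $s$, this forces $m'=m$.
\end{proof}

\begin{lem}\label{lem:FT}
For $n,s\ge1$ we have $\delta'(n+s,s)=-\delta'(n,s)$.
\end{lem}

\begin{proof}
We use Laumon's local Fourier transform $\Phi=\mathcal{F}^{(0,\infty')}$ over $\overline{\F}_q$. By \cite[Th\'eor\`eme 2.4.3]{Laumon}, it is an equivalence from the $\ell$-adic representations of $I$ to those with all breaks less than $1$, and
\[
\dim\Phi(V)=\dim V+\Sw V,\qquad \Sw\Phi(V)=\Sw V.
\]
It is defined over $\F_2$, so it commutes with $V\mapsto V^\phi$. Thus it gives a $\phi$-equivariant bijection between the irreducible representations of Swan conductor $s$ in dimensions $n$ and $n+s$. In view of Lemma \ref{lem:P}, it suffices to show that $\sgn\Phi(V)=-\sgn V$ for these $V$.

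The Katz--Gabber extension \cite[Theorem 1.5.6]{Katz86} attaches to $V$ a smooth sheaf $\mathcal{V}$ on $\G_m$, which is tame at $\infty$ and has local monodromy $V$ at $0$. This construction is a tensor functor. Let $\Omega$ be an algebraic closure of $\overline{\F}_q(y)$, and put
\[
H(V)=H^1_c\bigl(\G_{m,\Omega},\mathcal{V}\otimes\mathcal{L}(ty)\bigr).
\]
By the stationary phase formula \cite[\S\S 2.3.3, 2.4]{Laumon}, the restriction of $H(V)$ to the inertia group at $y=\infty$ is $\Phi(V)$. There is no contribution from $t=\infty$, because $\mathcal{V}$ is tame there.

The sheaf $\mathcal{V}\otimes\mathcal{L}(ty)$ has only positive breaks at $0$ and at $\infty$. Hence its $H^1_c$ maps isomorphically to its $H^1$. As $\mathcal{L}(ty)^{\otimes2}$ is trivial, Poincar\'e duality gives a perfect equivariant pairing $H(V)\times H(V^\vee)\to\overline{\Q}_\ell(-1)$. So $\Phi(V^\vee)\cong\Phi(V)^\vee$, and $\Phi(V)$ is self-dual exactly when $V$ is. In that case the two signs are opposite, because the cup product is anticommutative in degree $1$.
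\end{proof}

\begin{lem}\label{lem:twist}
If $s=2^ar$ with $r$ odd, then $\delta(2^a,s)=(q-1)\Delta(2^a,s-1)$.
\end{lem}

\begin{proof}
Let $V$ be an irreducible representation of $I$ of depth $r$. There is $c\in\overline{\F}_q^\times$ such that $V\otimes\mathcal{L}(ct^{-r})$ has depth less than $r$. For $r=1$ this is the break depression lemma \cite[8.5.7]{Katz88}. In general, induce $V$ to the inertia group of $\overline{\F}_q((t^r))$, which divides breaks by $r$. Then apply the case $r=1$ to an irreducible constituent and use the projection formula.

The element $c$ is unique, since $\mathcal{L}(c't^{-r})$ has depth $r$ for $c'\ne0$. In particular $c\in\F_q^\times$ if $V^\phi\cong V$. Hence $(c,V')\mapsto V'\otimes\mathcal{L}(ct^{-r})$ is a bijection from the pairs with $c\in\F_q^\times$ and $V'$ contributing to $\Delta(2^a,s-1)$ onto the representations contributing to $\delta(2^a,s)$. Quadratic twists preserve signs.
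\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
By Lemmas \ref{lem:reduction} and \ref{lem:tame}, we may take $F=\F_q((t))$ and $n=2^a$. For $s=2^b(2j+1)$ put $k(s)=\delta(2^b,s)$. The odd part of $2^a+s$ is prime to $s$. So for $a\ne b$, Lemmas \ref{lem:tame} and \ref{lem:FT} give
\[
\delta(2^a,s)=-\delta'(2^a+s,s)=-\delta(2^{\min\{a,b\}},s).
\]
Thus $\delta(2^a,s)$ is $-k(s)$ for $b<a$ and $0$ for $b>a$. It remains to prove that $k=\kappa$.

For $a=0$, this vanishing and Lemma \ref{lem:twist} give $\Delta(1,2j)=q^j$ and $k(2j+1)=(q-1)q^j$. For $a\ge1$ and $i\ge0$ we prove by induction on $a$ that
\begin{equation}\label{eq:S}
S_a(i):=\sum_{2^ai<s<2^a(i+1)}k(s)=2^{a-1}(q-1)q^i,
\end{equation}
and compute $k$ along the way. The case $a=1$ has just been shown. Assume \eqref{eq:S} for $a$, and put $A_j=\Delta(2^a,2^{a+1}j)$. Then $A_0=0$, and Lemma \ref{lem:twist} gives
\begin{align*}
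k\bigl(2^a(2j+1)\bigr)&=(q-1)\bigl(A_j-S_a(2j)\bigr),\\
A_{j+1}&=q\bigl(A_j-S_a(2j)\bigr)-S_a(2j+1).
\end{align*}
The second equation yields
\begin{equation}\label{eq:A}
A_j=-2^a(q^{2j}-q^j).
\end{equation}
The first then yields $k(2^a(2j+1))=\kappa(2^a(2j+1))$. Finally,
\[
S_{a+1}(j)=S_a(2j)+\kappa\bigl(2^a(2j+1)\bigr)+S_a(2j+1)=2^a(q-1)q^j,
\]
which is \eqref{eq:S} for $a+1$.
\end{proof}

\section{Parity for large Swan conductor}\label{sec:large}
In this section $F$ is a finite extension of $\Q_2$.

\begin{thm}\label{thm:large}
For each $n\ge 1$ we have $\delta'_F(n,s)=\delta_F(n,s)=0$ for all sufficiently large $s$.
\end{thm}

Let $D$ be as in Section \ref{sec:count}, and put $G=D^\times/\varpi^{2\Z}$. This group is compact, and every self-dual irreducible representation of $D^\times$ factors through it. For odd $k$, define
\[
W\colon G^k\to G,\qquad W(x_1,\dots,x_k)=x_1^2\cdots x_k^2,
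\]
and give $G^k$ the Haar measure of volume $1$. The formula of Frobenius and Schur \cite{FS} for the finite group $G/U^{s+1}$ reads
\begin{equation}\label{eq:FS}
[G:U^{s+1}]\operatorname{vol}\bigl(W^{-1}(U^{s+1})\bigr)=\sum_\pi\sgn(\pi)(\dim\pi)^{2-k},
\end{equation}
where $\pi$ runs through its irreducible representations. We will show that the left-hand side becomes constant in $s$, uniformly in $k$.

\begin{lem}\label{lem:anti}
Let $\Sigma\subset D^\times$ be compact. There is $N\ge1$ with the following property. If $k$ is odd, $u\in\Sigma$, and $x_1,\dots,x_k\in G$ satisfy $x_iux_i^{-1}\equiv-u$ modulo $\fP^N$, then $x_1^2\cdots x_k^2\notin U^N$.
\end{lem}

\begin{proof}
An integer $N$ that works for $u$ works for all of $u+\fP^N$. So it suffices to treat a single $u$. Put $Z=\{x\in G\mid xux^{-1}=-u\}$. If $Z$ is empty, the assertion follows from the compactness of $G$.

Otherwise $E=F[u]$ is quadratic over $E_0=F[u^2]$. Let $B\subset B_0$ be the centralizers of $E$ and $E_0$ in $D$. They are division algebras of indices $h$ and $2h$ over $E$ and $E_0$. Let $x\in D^\times$ represent an element of $Z$. Then $x\in B_0$ and $x^2\in B$. We claim that $\Nrd_{B/E}(x^2)$ lies in $E_0^\times$ and is not a norm from $E$.

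Over an algebraic closure of $E_0$, write $B_0=\End(V)$. Then $V$ is the sum of two eigenspaces $V_+$ and $V_-$ of $u$, which are exchanged by $x$. The algebra $\End(\wedge^hV)$ descends to a central simple $E_0$-algebra of Brauer class $h[B_0]$; see \cite[\S 3.A]{KMRT}. The projector onto $\wedge^hV_+\oplus\wedge^hV_-$ is defined over $E_0$. The corresponding corner algebra is generated by a copy of $E$ and by $\wedge^hx$, whose square is $\Nrd_{B/E}(x^2)$. So it is the quaternion algebra $(E/E_0,\Nrd_{B/E}(x^2))$. It is not split, because $[B_0]$ has order $2h$. This proves the claim.

The norms have index $2$ in $E_0^\times$. Hence a product of an odd number of squares of elements of $Z$ lies in the image in $G$ of
\[
\{g\in B^\times\mid\Nrd_{B/E}(g)\in E_0^\times\setminus N_{E/E_0}(E^\times)\}.
\]
This set is closed, is stable under $\varpi^{2\Z}$, and does not contain $1$. Its image is therefore disjoint from some $U^{N_1}$. By compactness, there is $N\ge N_1$ such that the congruence in the lemma implies $x_i\in ZU^{N_1}$. As $U^{N_1}$ is normal in $G$, this $N$ has the required property.
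\end{proof}

\begin{prop}\label{prop:stable}
There is $s_0$, independent of the odd integer $k$, such that \eqref{eq:FS} is constant for $s\ge s_0$.
\end{prop}

\begin{proof}
The lattice dual to $\cO$ under the reduced trace is $\fP^{1-n}$. Take $N$ as in Lemma \ref{lem:anti} for $\Sigma=\fP^{1-n}\setminus\fP$, and choose an integer $c$ with $nc\ge N$. Let $x=(x_i)\in G^k$ satisfy $W(x)\in U^N$, and put $g_i=x_{i+1}^2\cdots x_k^2$. For $y\in(\varpi\cO)^k$ we have
\begin{gather*}
W\bigl((x_i(1+y_i))_i\bigr)=W(x)\bigl(1+L(y)+Q(y)\bigr),\\
L(y)=\sum_ig_i^{-1}(y_i+x_i^{-1}y_ix_i)g_i,
\end{gather*}
where $Q(y)$ is a sum of products of at least two conjugates of the $y_i$.

We claim that $L(\cO^k)\supset\varpi^c\cO$. If not, the theory of elementary divisors gives $u\in\Sigma$ with $\Trd(uL(\cO^k))\subset\varpi^{c+1}\cO_F$. Then $u_i=g_iug_i^{-1}$ satisfies $x_iu_ix_i^{-1}\equiv-u_i$ modulo $\fP^{nc}$. Since $u_k=u$ and $u_{i-1}=x_i^2u_ix_i^{-2}$, all $u_i$ are congruent to $u$ modulo $\fP^{nc}$. This contradicts Lemma \ref{lem:anti}.

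Let $L'\colon D\to D^k$ be the $F$-linear extension of an $\cO_F$-linear section of $\cO^k\to L(\cO^k)$. By the claim, $L'\circ Q$ is a strict contraction of the ball $(\varpi^{c+1}\cO)^k$ into itself. So $y\mapsto y+L'(Q(y))$ is a measure preserving bijection of this ball, and its composite with $L$ is $L+Q$. Hence $W$ maps the Haar measure on $\prod_ix_iU^{n(c+1)}$ to a uniform measure on $W(x)(1+\varpi^{c+1}L(\cO^k))$. The latter set is a union of cosets of $U^{n(2c+1)}$.

Each coset of $(U^{n(c+1)})^k$ that meets $W^{-1}(U^{n(2c+1)})$ has a representative $x$ as above. Therefore the image under $W$ of the Haar measure of $G^k$ has constant density on $U^{n(2c+1)}$. We can take $s_0=n(2c+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $s>s_0$, and let $\pi$ run through the irreducible representations of $G$ that are trivial on $U^{s+1}$ but not on $U^s$. By Proposition \ref{prop:stable}, $\sum_\pi\sgn(\pi)(\dim\pi)^{2-k}=0$ for every odd $k$. A Vandermonde determinant shows that the signs sum to zero for each value of $\dim\pi$. Hence $\sum_\pi\sgn\sigma_\pi=0$ by Theorem \ref{thm:LLC}.

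Group the $\sigma_\pi$ according to the $\phi$-orbit of an irreducible constituent $V$ of $\sigma_\pi|_I$. By Lemma \ref{lem:Clifford}, an orbit of size $f$ contributes $2(-1)^{m-1}\sgn V$, where $m=n/(f\dim V)$. The orbits with $\dim V=n$ contribute $2\delta'_F(n,s)$ in total. By M\"obius inversion in $f$, the others contribute a linear combination of the numbers $\delta'_{F_d}(n',sn'/n)$, where $d\mid n$, $n'$ is a proper divisor of $n$, and $sn'/n\in\Z$. By induction on $n$, for all $F$ at once, these vanish for large $s$. So $\delta'_F(n,s)=0$ for large $s$. The same then holds for $\delta_F(n,s)$, which is a finite sum of numbers $\delta'_F(n',sn'/n)$.
\end{proof}

\section{Self-dual representations of the Weil group}\label{sec:Weil}
Let $F$ be any local field of residual characteristic $2$, and fix a real number $r\ge0$. For integers $d,k\ge1$ we put
\begin{align*}
t_d(k)&=\sum_{c\mid k,\ c\text{ odd}}\mu(c)\,T_{F_d}\bigl(k/c,\lfloor rk/c\rfloor\bigr),\\
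t'_d(k)&=\sum_{c\mid k,\ c\text{ odd}}\mu(c)\,\Delta_{F_d}\bigl(k/c,\lfloor rk/c\rfloor\bigr),\\
u_d(k)&=(q^d+1)\sum_{c\mid k}\mu(c)\,q^{d\lfloor rk/c\rfloor}.
\end{align*}
These symbols mean $0$ if $d$ is not an integer. The numbers $T_{F_d}$ are given by Theorem \ref{thm:count}, with $q$ replaced by $q^d$. For $r<2e$, the numbers $\Delta_{F_d}$ are given in the same way by Theorem \ref{thm:parity}.

\begin{thm}\label{thm:Weil}
The number of irreducible self-dual representations of $W_F$ of dimension $n$ and depth at most $r$ is
\[
\sum_{fk=n}\frac2f\sum_{c\mid f,\ c\text{ odd}}\mu(c)\bigl(t_{f/c}(k)+u_{f/(2c)}(k)-2t_{f/(2c)}(k)\bigr).
\]
The number of orthogonal ones minus the number of symplectic ones is
\[
\sum_{fk=n}\frac2f\sum_{d\mid f}\mu(f/d)\,t'_d(k).
\]
\end{thm}

\begin{proof}
Consider the irreducible representations $V$ of $I$ of dimension $k$ and depth at most $r$. By M\"obius inversion, $t_d(k)$ counts those that are self-dual and fixed by $\phi^d$, and $t'_d(k)$ is the sum of their signs. By Theorem \ref{thm:count}, $u_d(k)$ counts those with $V^{\phi^d}\cong V^\vee$.

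The number of self-dual $V$ with orbit size $f$ is therefore
\[
\sum_{d\mid f}\mu(f/d)\,t_d(k)=\sum_{c\mid f,\ c\text{ odd}}\mu(c)\bigl(t_{f/c}(k)-t_{f/(2c)}(k)\bigr).
\]
Next, let $V$ not be self-dual, and let its orbit be stable under duality and of size $f$. Then $f$ is even, and $V^{\phi^d}\cong V^\vee$ exactly when $d$ is an odd multiple of $f/2$. So the number of such $V$ is
\[
\sum_{c\mid f,\ c\text{ odd}}\mu(c)\bigl(u_{f/(2c)}(k)-t_{f/(2c)}(k)\bigr).
\]
By Lemma \ref{lem:Clifford}, an orbit of either kind gives two self-dual representations of $W_F$ of dimension $fk$. Their signs add up to $2\sgn V$. Both formulas follow.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
As $I/P$ is procyclic of odd order, a representation of dimension $n=2^a$ is irreducible on $P$ if and only if it is irreducible on $I$. Thus the totally wild representations are those with $f=1$ in the proof above, and
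\[
N^++N^-=2\bigl(T_F(n,s)-T_F(n,s-1)\bigr),\qquad N^+-N^-=2\delta_F(n,s).
\]
Evaluating the sum in Theorem \ref{thm:count}, we find
\[
T_F(n,s)=\begin{cases}
\lceil s/2\rceil(q-1)q^{\lfloor s/2\rfloor}&\text{if $s\le 2en$,}\\
en(q-1)q^{\lfloor s/2\rfloor}+2\bigl(q^{\lceil s/2\rceil}-q^{en}\bigr)&\text{if $s\ge 2en$.}
\end{cases}
\]
Taking differences gives Theorem \ref{thm:A}. Theorem \ref{thm:B} then follows from Theorems \ref{thm:parity} and \ref{thm:large}.
\end{proof}

\begin{rem}
Let $F$ have characteristic $2$, let $n=2^a\ge2$, and let $r$ be an even integer. There are $nr(q-1)q^{nr/2}$ self-dual totally wild representations of dimension $n$ and depth at most $r$. By \eqref{eq:A}, the symplectic ones outnumber the orthogonal ones by only $2n(q^r-q^{r/2})$, although all those of odd Swan conductor are symplectic.
\end{rem}

\end{document}
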